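\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\inj}{{\rm inj}}
\newcommand{\hd}[1]{\par\medskip{\bf #1}}
\newcommand{\qed}{\hfill QED\par\medskip}

\title{Counting Pseudo-Anosov Classes\\ Of Oriented Surfaces Of Large Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em pseudo-Anosov class\/} of genus $g$ is a conjugacy class of pseudo-Anosov elements in the mapping class group of the closed oriented surface of genus $g$.

This paper counts the classes of stretch factor at most $L$ when $g$ tends to infinity. On the scale $g^{\alpha g}$, their upper growth exponent $\alpha(L)$ lies strictly between $0$ and $2$ for every $L>1$. It has order $\log L$ near $L=1$, and it tends polynomially fast to $2$, the growth exponent of $1$-vertex triangulations.

{\em Une classe pseudo-Anosov\/} de genre $g$ est une classe de conjugaison d'\'el\'ements pseudo-Anosov du groupe modulaire de la surface ferm\'ee orient\'ee de genre $g$.

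Cet article estime, en grand genre, le nombre de ces classes dont la dilatation est born\'ee.
\end{abstract}

\section*{Introduction}

{\bf Definition 0.1.} Let $S$ be a closed oriented surface of genus $g\ge 2$. A {\em pseudo-Anosov class\/} is the conjugacy class, in the mapping class group of $S$, of a pseudo-Anosov element $\varphi$. We write $\lambda(\varphi)$ for its stretch factor and $N(g,L)$ for the number of classes with $\lambda(\varphi)\le L$.

Thus $N(g,L)$ counts the closed Teichm\"uller geodesics of length at most $\log L$ in moduli space. Our aim is to estimate it when $L$ is fixed and $g$ is large.

R.~Bacher and A.~Vdovina \cite{BV} counted the $1$-vertex triangulations of $S$ exactly; there are $g^{(2+o(1))g}$ of them. They are the vertices of L.~Mosher's combinatorial model \cite{M} for moduli space. A.~Fletcher, J.~Kahn and V.~Markovic \cite{FKM} found the same exponent $2$ for the number of balls needed to cover the thick part of moduli space. These results measure the size of the space. We ask how many short closed geodesics it carries.

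P.~Arnoux and J.-C.~Yoccoz \cite{AY}, and N.~Ivanov \cite{I}, showed that $N(g,L)$ is finite. Two extreme ranges have been studied since. For fixed $g$ and $L\to\infty$, A.~Eskin and M.~Mirzakhani \cite{EM} proved that the number of closed geodesics is asymptotic to $L^{6g-6}/((6g-6)\log L)$. At the other end, R.~Penner \cite{P} showed that the least value of $\log\lambda$ has order $1/g$, and C.~Leininger and D.~Margalit \cite{LM} proved that $N(g,e^{t/g})$ grows at most polynomially for fixed $t$ (see also \cite{FLM,ALM}).

A fixed $L$ lies between these ranges, and we know of no earlier work determining the growth there. We show that $\log N(g,L)$ is asymptotic to $2g\log g$ as soon as $L$ tends slowly to infinity, and that no fixed $L$ achieves this.

Several ideas are borrowed. The first lower bound uses Thurston's construction \cite{T}, and the second counts finite covers as in \cite{BGLM}. That surfaces with many short disjoint curves are rare goes back to \cite{GPY}. The upper bound for $L$ near $1$ is inspired by the volume bound of \cite{KM}. The main new tool is a sparse random graph on the surface, which we compare with its image under $\varphi$.

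Section 1 states the results. Section 2 counts maps by means of Wicks forms and attaches a map to each pseudo-Anosov class. Section 3 proves the main theorem.

\section{Main results}

The letters $c,C$ denote positive absolute constants, and $C_L$ a constant depending only on $L$. Their values may change from line to line.

\hd{Definition 1.1.} A {\em map\/} is a finite connected graph in a closed oriented surface whose complement is a union of open discs. Maps are counted up to orientation-preserving homeomorphism. An {\em oriented Wicks form\/} is a map of positive genus with one face and no vertex of degree $1$ or $2$. It is {\em maximal\/} if all degrees equal $3$.

\medskip
Maximal forms are dual to $1$-vertex triangulations. By \cite[Theorem 1.1]{BV}, each has at most $6$ automorphisms, and in genus $g$
$$\sum_w\frac1{|{\rm Aut}(w)|}=\frac{2\,(6g-5)!}{12^g\,g!\,(3g-3)!}\ .$$
Their number $W(g)$ therefore satisfies
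\begin{equation}\label{bv}
c^g g^{2g}\le W(g)\le C^g g^{2g}.
\end{equation}

\hd{Theorem 1.1.} {\sl (i) For all $g\ge2$ and $L\ge 2$ we have $N(g,L)\le L^{Cg}g^{2g}$.

(ii) Let $m\ge4$ be even and $\lambda_m=\frac12\big(m^2+2+m\sqrt{m^2+4}\big)$. As $g\to\infty$, at least $g^{(2-4/m-o(1))g}$ pseudo-Anosov classes of genus $g$ have stretch factor exactly $\lambda_m$.

(iii) For all $g\ge2$ and $L\ge2$ we have
$$N(g,L)\le C_L^{\,g}\ g^{\left(2-c/(L\log^2L)\right)g}.$$

(iv) For all $g\ge 2$ and $1<L\le2$ we have $N(g,L)\le C_L^{\,g}\,g^{Cg\log L}$.

(v) For $1<L\le 2$ we have $N(g,L)\ge g^{cg\log L}$ for infinitely many $g$.}

\medskip
Set
$$\alpha(L)=\limsup_{g\to\infty}\frac{\log N(g,L)}{g\log g}\ .$$
Since $\lambda_m<m^2+2$, the next two statements follow at once.

\hd{Theorem 1.2.} {\sl We have $0<\alpha(L)<2$ for every $L>1$. More precisely,
$$c\log L\le\alpha(L)\le C\log L\qquad(1<L\le2),$$
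$$2-\frac C{\sqrt L}\le\alpha(L)\le2-\frac c{L\log^2L}\qquad(L\ge2).$$}

\hd{Corollary 1.1.} {\sl If $L=L(g)\to\infty$ and $\log L=o(\log g)$, then
$$\log N(g,L)\sim\log W(g)\sim 2g\log g.$$
This fails for every bounded function $L(g)$.}

\hd{Remark.} By (ii), the Eskin--Mirzakhani formula is too small by a superexponential factor when $L\to\infty$ with $L\le g^{1/3-\delta}$, for any fixed $\delta>0$. We do not prove that the upper limit defining $\alpha(L)$ is a limit. Nor do we determine the exact order of $2-\alpha(L)$ between the two bounds of Theorem 1.2.

\section{Oriented Wicks forms and maps}

{\bf Lemma 2.1.} {\sl (i) At most $C^E$ maps with at most $E$ edges contain a subdivision of a given Wicks form as a subgraph with one face.

(ii) There are at most $C^Eh^{2h}$ maps of genus $h$ with at most $E$ edges.}

\medskip
Proof. There are at most $C^E$ rooted planar maps with at most $2E$ edges \cite{Tu}. In (i), choose the subdivision and cut along it; what remains is such a planar map.

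A map of genus $h\ge1$ contains a subdivided Wicks form of genus $h$. Every Wicks form arises from a maximal one by contracting some of its $6h-3$ edges. So (ii) follows from (i) and (\ref{bv}).\qed

{\bf Definition 2.1.} A subgraph of a map is a {\em $k$-special system\/} if it has one of the following types.

Type $a$. It consists of at least $k$ disjoint simple closed curves, essential and pairwise non-isotopic.

Type $b$. It consists of disjoint graphs $Y_1,Y_1',\dots,Y_s,Y_s'$. With the cyclic orders induced by the surface, $Y_i$ and $Y_i'$ are subdivisions of the same Wicks form, of genus $h_i$, and $\sum h_i\ge k$.

\hd{Lemma 2.2.} {\sl At most $C^Eg^{2g-k/3}$ maps of genus $g\ge2$ with at most $E$ edges contain a $k$-special system.}

\medskip
Proof. Pass to the third barycentric subdivision. It has at most $CE$ edges, and the original map is recovered by marking some of them.

Type $a$. Suppose that there are $k'\ge k$ curves, and that they cut the surface into $P$ pieces of positive genus and $Q$ planar pieces. The dual graph has rank $b=k'-P-Q+1$. Each planar piece has at least three boundary circles, so $2k'\ge P+3Q$. This gives $k'\le3b+2P$.

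Take the $b$ curves outside a spanning tree of the dual graph, together with one non-separating cycle in the interior of each piece of positive genus. These $j=b+P\ge k/3$ disjoint cycles do not disconnect the surface. Cutting along them and capping with faces gives a map of genus $g-j$, for which there are at most $C^Eg^{2g-2j}$ choices. To reglue, we mark the $2j$ new faces, pair them in at most $(2j)^j$ ways, and choose a rotation for each pair. The product of the face lengths is at most $C^E$. The total is at most $C^Eg^{2g-j}$.

Type $b$. Put $h=\sum h_i$. Replace a regular neighbourhood of each $Y_i'$ by a face. This gives a map of genus $g-h$ in which we mark the $Y_i$ and the $s$ new faces; there are at most $C^Eg^{2g-2h}$ choices. Match the new faces with the $Y_i$, in $s!\le g^h$ ways. Each removed piece, capped by a disc, now contains a known Wicks form. By Lemma 2.1(i) there are at most $C^E$ ways to put the pieces back. The total is at most $C^Eg^{2g-h}$.\qed

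{\bf Lemma 2.3.} {\sl Let $\Gamma\subset S$ be a map with at most $E$ edges, and let $\ell\ge2$. The maps $G\subset S$ with at most $E$ edges which cross $\Gamma$ in at most $\ell E$ points form at most $\ell^{CE}$ isotopy classes.}

\medskip
Proof. Remove empty bigons between $G$ and $\Gamma$ by an isotopy. For a face of $G\cup\Gamma$, let $a$ be its number of corners at crossings and $b$ its number of other corners. Call the face a square if $(a,b)=(4,0)$. Euler's formula gives $\sum(a/4+b/2-1)\le CE$. We have $\sum b\le4E$, and $a\ge6$ for a non-square with $b=0$. So the non-squares have total length at most $CE$.

Inside each face of $\Gamma$, the squares lie between parallel arcs of $G$. Replace each maximal family of such parallel arcs by one arc with a multiplicity. The resulting planar pictures have total size at most $CE$, so there are at most $C^E$ of them. There are at most $CE$ multiplicities, with sum at most $\ell E$, hence at most $\ell^{CE}$ choices for them. These data determine $G$ up to isotopy.\qed

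We recall some geometry. Fix $\varepsilon=1/10$. On a closed hyperbolic surface $X$, the set $\{\inj<\varepsilon\}$ is a disjoint union of at most $3g-3$ {\em thin annuli}, one around each closed geodesic $\gamma$ of length $\ell_\gamma<2\varepsilon$. Near $\gamma$ the metric is $dt^2+\ell_\gamma^2\cosh^2t\,d\theta^2$ with $\theta\in{\bf R}/{\bf Z}$, and $\sinh(\inj)=\sinh(\ell_\gamma/2)\cosh t$ (see \cite[Chapter 4]{Bu}). The {\em weight\/} of a piecewise smooth curve or graph $\sigma\subset X$ is
$$w(\sigma)=\int_\sigma\frac{ds}{\min(1,\inj)}\ .$$

A pseudo-Anosov element $\varphi$ with stretch factor $\lambda$ translates a Teichm\"uller geodesic, its {\em axis}, by $\log\lambda$. If $X$ lies on the axis, $\varphi$ is represented by a $\lambda^2$-quasiconformal Teichm\"uller map $X\to X$ \cite{Be}.

Lift the axis to a path of hyperbolic metrics $h_s$ on $S$ whose derivative is a harmonic Beltrami differential at all times \cite{Tr}. The projection onto harmonic Beltrami differentials has norm at most $3$ for the supremum norm \cite[Chapter III]{K}. So $h_s$ and $h_{s'}$ are $e^{3|s-s'|}$-bi-Lipschitz. The lift is periodic up to a diffeomorphism. In particular $\varphi$ is also represented by a $\lambda^3$-bi-Lipschitz diffeomorphism of $X$.

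\hd{Definition 2.2.} Fix a maximal $\varepsilon/8$-separated subset of $\{\inj\ge\varepsilon\}$. Around each of its points draw a circle whose radius is uniform in $[\varepsilon/4,5\varepsilon/16]$. Across each thin annulus draw a geodesic segment $\{\theta=\theta_0\}$ with $\theta_0$ uniform, and prolong it by $\varepsilon$ at both ends. All choices are independent. The union of the circles and segments is the {\em random map\/} of $X$.

\hd{Lemma 2.4.} {\sl (i) Almost surely this is a map with at most $Cg$ edges and degrees at most $4$. Its vertices and circles lie in $\{\inj>\varepsilon/2\}$. A unit ball of the universal cover contains at most $C$ lifts of vertices. Every face has diameter less than $\varepsilon$ or lies in a thin annulus.

(ii) A fixed piecewise smooth curve $\sigma$ almost surely meets it transversally, in an expected number of points at most $Cw(\sigma)$.}

\medskip
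Proof. The discs bounded by the circles cover $\{\inj\ge\varepsilon\}$. None contains another, and each segment meets a circle at both ends. So the graph is connected. Each complementary region lies in one of these discs or in a thin annulus cut along its segment, and is therefore a disc. The other claims of (i) follow from the separation of the centres and the size of the radii.

Transversality follows from Sard's theorem. By the coarea formula, the expected number of crossings with circles is at most $C$ times the length of $\sigma$. For the segments it is at most $\int_\sigma|d\theta|\le w(\sigma)$.\qed

{\bf Proposition 2.1.} {\sl Let $L>1$ and $A=\max(2,L^3)$. To each map $\Gamma$ of genus $g$ with at most $Cg$ edges one can attach a set $P(\Gamma)$ of at most $A^{Cg}$ conjugacy classes, with the following property. If $\lambda(\varphi)\le L$ and $\Gamma$ is the random map of a surface $X$ on the axis of $\varphi$, then the class of $\varphi$ lies in $P(\Gamma)$ with probability at least $2/3$.}

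\medskip
Proof. Let $f$ be an $A$-bi-Lipschitz diffeomorphism representing $\varphi$. It changes $\inj$ by a factor at most $A$, and weights by a factor at most $A^2$.

Let $\mathcal C$ be the set of simple closed geodesics of length less than $\varepsilon/A$. For $\gamma\in\mathcal C$ let $B_\gamma$ be the annulus around $\gamma$ where $\inj\le\varepsilon/(2A)$. Fix one generic realization $G$ of the random map. It meets $B_\gamma$ in a single arc $\sigma_\gamma$, of weight at most $C/\ell_\gamma$. The rest of $G$, together with the curves $\partial B_\gamma$, has weight at most $CAg$. By Lemma 2.4(ii), with probability at least $2/3$ the image of this last set under $f$ crosses $\Gamma$ at most $CA^3g$ times. We assume this, and show that the class of $\varphi$ is then determined by $\Gamma$ and one of $A^{Cg}$ choices.

Let $y_\gamma$ be the number of crossings of $f(\partial B_\gamma)$ with $\Gamma$. The annulus $f(B_\gamma)$ lies in the part of a thin annulus where $\inj\le\varepsilon/2$. So it meets $\Gamma$ in at most $y_\gamma$ disjoint arcs, all on one segment. Replace $f(\sigma_\gamma)$ by a simple arc of $f(B_\gamma)$ with the same ends which crosses each of these at most once. This changes $f$ by a power of the Dehn twist $T_\gamma$. Comparing the integrals of $d\theta$ along the old and new arcs, we obtain
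$$\varphi=\psi\prod_{\gamma\in\mathcal C}T_\gamma^{\,n_\gamma},\qquad |n_\gamma|\le CA^2/\ell_\gamma+y_\gamma+1,$$
where $\psi(G)$ crosses $\Gamma$ at most $CA^3g$ times.

The map $G$ itself crosses $\Gamma$ at most $Cg$ times. By Lemma 2.3 there are at most $A^{Cg}$ possibilities for the isotopy classes of $G$ and $\psi(G)$. Then $\psi$ is determined by the image of one oriented edge. Each $\gamma\in\mathcal C$ crosses $\Gamma$ exactly once, so $\mathcal C$ is determined by a set of edges of $\Gamma$.

Since $\varphi$ has no periodic curve, $\mathcal C$ splits into maximal chains $\gamma_1,\dots,\gamma_j$ with $\varphi(\gamma_i)=\psi(\gamma_i)=\gamma_{i+1}$. We have
$$T_{\gamma_{i+1}}^{-1}\,\varphi\, T_{\gamma_{i+1}}=\varphi\, T_{\gamma_i}^{-1}T_{\gamma_{i+1}}.$$
So the conjugacy class depends only on $\psi$ and on the sum of the $n_\gamma$ over each chain. In a chain of length $j$ we have $\ell_{\gamma_i}\ge\varepsilon A^{-j-1}$, because $\varphi(\gamma_j)\notin\mathcal C$. Each sum is thus of the form $a+b$, where $|a|\le A^{Cj}$ and the numbers $|b|$ add up to at most $CA^3g$. The lengths $j$ add up to at most $3g$. This leaves at most $A^{Cg}$ possibilities.\qed

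\section{Proof of Theorem 1.1}

Proof of (i). Combine Proposition 2.1 with Lemma 2.1(ii).

\bigskip
Proof of (ii). An {\em origami\/} is a connected surface made of unit squares. It is described by two permutations $x,y$, giving the right and upper neighbour of each square. Call it {\em admissible\/} if all cycle lengths of $x$ and $y$ divide $m$. The horizontal and vertical shears by $m$ are then realized by affine multitwists. Their product has derivative
$$\Phi=\begin{pmatrix}1+m^2&m\\ m&1\end{pmatrix}$$
and is pseudo-Anosov with stretch factor $\lambda_m$ \cite{T}.

{\it Many origamis.} Let $k=\lfloor(2g-4)/m\rfloor$ and $n=km$. Take squares $(i,j)\in{\bf Z}/k\times{\bf Z}/m$ with $x(i,j)=(i,j+1)$. Let $y$ be a product of $k$ cycles of length $m$, the $i$-th of which begins with $(i,0),(i+1,1)$. There are $(n-2k)!$ such permutations, and each gives a connected surface. The labels can be recovered from the position of the square $(0,0)$. We get at least $(n-2k)!/n$ distinct admissible origamis. Their genus is at most $(n+1)/2$, hence at most $g-2$.

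{\it Adjusting the genus.} Call a square {\em free\/} if its four corners are distinct points. Let $p$ be a square of an origami $O$ with $y(p)\ne p$, and let $q$ be a free square of an origami $O'$. Define $O*O'$ by conjugating $y$ by the transposition $(p\,q)$ on the disjoint union. This preserves cycle lengths.

Geometrically, the top sides of $p$ and $q$ are slit and reglued crosswise, and so are the bottom sides. The result is connected, since $O'$ minus two disjoint slits is connected. Each of the four corners of $q$ merges with a vertex of $O$, so the Euler characteristic drops by $4$. Hence the genus of $O*O'$ is one more than the sum of the two genera.

For each $h\ge1$ there is an admissible origami $O_h$ of genus $h$ with a free square and at most $hm^2$ squares. Indeed, let $O_1$ be the $m\times m$ torus. Let $O_2$ be a double cover of the $\frac m2\times\frac m2$ torus branched over two vertices. Put $O_{h+2}=O_h*O_1$; a square of $O_1$ disjoint from $q$ remains free.

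Replace each origami $O$ of the first step by an $O*O_h$ of genus exactly $g$. It has at most $n'=2gm^2$ squares. It determines $O$ once $p$ and $q$ are specified, so we lose a factor at most $n'^2$.

{\it Distinct classes.} Suppose that two of these origamis, $O$ and $O'$, give conjugate mapping classes. By uniqueness of pseudo-Anosov representatives \cite[Expos\'e 12]{FLP}, there is an affine homeomorphism $O\to O'$ whose derivative $D$ commutes with $\Phi$ and has positive determinant.

Let $\Lambda,\Lambda'\subset{\bf Z}^2$ be the lattices generated by the holonomy vectors of paths between singular points. They have index at most $n'$, and $D\Lambda=\Lambda'$. So, given $O$, the lattice $D^{-1}{\bf Z}^2$ is one of at most $n'^2$ lattices containing $\Lambda$ with index at most $n'$. It determines $D$ up to the centralizer of $\Phi$ in ${\rm SL}_2({\bf Z})$. The powers of $\Phi$ have finite index in this centralizer and preserve $O$. Hence each class comes from at most $C_mn'^2$ origamis, where $C_m$ depends only on $m$.

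Altogether we get at least $(n-2k)!/(C_m\,n\,n'^4)=g^{(2-4/m-o(1))g}$ classes.

\bigskip
Proof of (iii). It suffices to prove the following lemma.

\hd{Lemma 3.1.} {\sl Let $L\ge2$ and $\lambda(\varphi)\le L$, and let $X$ lie on the axis of $\varphi$. Then $X$ contains a piecewise smooth system $\Sigma$ of type $a$ or $b$, with $k=cg/(L\log^2L)$ and $w(\Sigma)\le C_Lg$.}

\medskip
Indeed, by Lemma 2.4(ii) and Proposition 2.1, some realization $\Gamma$ of the random map crosses $\Sigma$ at most $C_Lg$ times and has the class of $\varphi$ in $P(\Gamma)$. After suppressing vertices of degree $2$ in $\Sigma$, the map $\Gamma\cup\Sigma$ has at most $C_Lg$ edges. By Lemma 2.2 there are at most $C_L^{\,g}g^{2g-k/3}$ possibilities for it, and hence for $\Gamma$. This gives (iii).

\medskip
Proof of Lemma 3.1. Here $f:X\to X$ is the Teichm\"uller map. It is real-analytic outside a finite set, and $\|Df\|^2\le L^2\,{\rm Jac}f$. By the Cauchy--Schwarz inequality,
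\begin{equation}\label{mean}
\int_X\|Df\|\le L\cdot{\rm area}(X).
\end{equation}
Put $r=\log(L\log^2L)+r_0$, where $r_0$ is a large absolute constant.

{\it Step 1: short loops.} Let $\mathcal K$ be a maximal family of disjoint simple closed geodesics of length at most $2r$, containing all those shorter than $2\varepsilon$. The other members avoid the thin annuli, so each member has weight at most $Cr$. If $|\mathcal K|\ge c_1g/r^2$ we take $\Sigma=\mathcal K$. So assume $|\mathcal K|<c_1g/r^2$, where $c_1$ is a small constant.

For each $\gamma\in\mathcal K$ take a geodesic perpendicular to $\gamma$. Follow it in both directions to distance $2r$ beyond the thin annulus of $\gamma$, or beyond $\gamma$ itself if it has no thin annulus. Let $F$ be the union of these arcs, of $\mathcal K$ and of the thin annuli.

Every essential simple closed curve of length at most $2r$ meets $F$. Indeed, by maximality it either crosses a member of $\mathcal K$ or is homotopic to some $\gamma\in\mathcal K$. In the second case, lift it to the annular cover of $\gamma$. It meets the perpendicular line at a point where the cover has injectivity radius at most $r$. This point lies on the chosen arc, because $\sinh\varepsilon\cosh2r>\sinh r$.

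{\it Step 2: a sparse graph.} Take a Poisson process on $X$ with intensity
$$p=\frac{100}{2\pi(\cosh r-\cosh(r-1))}\ .$$
Its expected number of points is $v=p\cdot{\rm area}(X)\ge cg/(L\log^2L)$. Call {\em edge\/} every geodesic segment of length in $[r-1,r]$ joining two distinct points of the process. The expected number of edges is $50v$.

By the Mecke formula, a typical edge $e$ is a segment whose initial vector is uniform in the unit tangent bundle, and the other points form an independent Poisson process. By Crofton's formula, $e$ meets a fixed curve of length $\ell$ with probability at most $Cr\ell/{\rm area}(X)$. By (\ref{mean}), the expected length of $f(e)$ is at most $Lr$.

We discard $e$ in each of the following four cases.
\begin{itemize}
\item[(a)] It meets $F$. This has probability at most $Cr^2|\mathcal K|/g$.
\item[(b)] The length of $f(e)$ exceeds $10Lr$. This has probability at most $1/10$.
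\item[(c)] At one end of $e$, more than $\Delta-1$ edges lead to third points, or one of them makes an angle less than $\beta$ with $e$. This has probability at most $C/\Delta+C\beta$.
\item[(d)] An edge with no end in common with $e$ meets $e\cup f(e)$. This has probability at most $Cpr^2L$.
\end{itemize}
Choose the absolute constants $\Delta$ and $\beta$, then $r_0$, then $c_1$, so that each probability is at most $1/10$. The expected number of surviving edges is then at least $25v$. So, for some outcome, this number exceeds $12$ times the number of points by at least $13v$. Fix such an outcome, in general position, and repeatedly delete vertices of degree less than $12$. This leaves a graph $Z$ with $n\ge cv$ vertices, all of degree between $12$ and $\Delta$.

The graph $Z$ is embedded. Edges without a common end are disjoint by (d). Any other unwanted intersection would create a geodesic monogon or bigon of length at most $2r$. Such a loop is essential, which contradicts (a) and Step 1. Moreover:
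\begin{itemize}
\item[(Z1)] If $e,e'$ are edges of $Z$ and $e'$ meets $f(e)$, then $e$ and $e'$ have a common end.
\item[(Z2)] Every non-empty closed path in $Z$ without backtracking is essential in $X$.
\end{itemize}
The first property is (d). The second holds for large $r_0$: a path with geodesic pieces of length at least $r-1$ and angles at least $\beta$ lifts to a quasi-geodesic.

By (Z2) we have $-\chi(Z)\le2g-2$, so $Z$ has at most $6g$ edges. It avoids the thin annuli. The $L^2$-quasiconformal homeomorphisms of the hyperbolic plane are uniformly equicontinuous, so $\inj$ is bounded below on $f(Z)$ in terms of $L$. With (b) this gives $w(Z)+w(f(Z))\le C_Lg$.

Let ${\rm st}(x)$ be the union of the closed edges of $Z$ at a vertex $x$. Call $x$ {\em near\/} if ${\rm st}(x)$ meets $f({\rm st}(x))$. As $Z$ has at least $6n$ edges, one of the next two steps applies.

{\it Step 3: at least $3n$ edges have no near end.} From the graph formed by these edges, repeatedly delete vertices of degree at most $2$. This leaves a graph $Z'$ with degrees at least $3$ and at least $n$ edges, so $-\chi(Z')\ge n/3$. By (Z1), $Z'$ is disjoint from $f(Z')$.

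Let a thin regular neighbourhood of $Z'$ have total genus $h$ and $b$ boundary circles. Then $2h+b\ge n/3$.

Suppose $b\ge n/6$. The boundary circles are essential by (Z2). No three are isotopic, for otherwise a component of $Z'$ would lie in an annulus, contrary to (Z2). We get a system of type $a$ with at least $n/12$ curves.

Otherwise $h\ge n/12$. In each component of $Z'$ of positive genus choose a subdivided Wicks form $Y_i$ of the same genus, and put $Y_i'=f(Y_i)$. This is a system of type $b$.

{\it Step 4: at least $3n$ edges have a near end.} For each near vertex $x$ choose a path $t_x$ from $x$ to $f(x)$ inside ${\rm st}(x)\cup f({\rm st}(x))$. Orient each of the edges under consideration from a near end $x$ to its other end $y$. For such an edge $e$, label its end $x$ by the homotopy class of $t_x$, and its end $y$ by that of $e^{-1}\,t_x\,f(e)$.

Split each vertex into one vertex for each label occurring there. We obtain a graph $\hat Z$ with at least $3n$ edges. By the choice of labels, the natural map $\hat Z\to X$ is homotopic to its composite with $f$. By (Z2), a cycle of $\hat Z$ would give a non-trivial free homotopy class fixed by $\varphi$. This is impossible, so $\hat Z$ is a forest and has more than $3n$ vertices. Hence at least $2n/\Delta$ vertices $y$ of $Z$ carry two different labels.

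For such a vertex $y$, let $U_y$ be the union of the sets ${\rm st}(x)\cup f({\rm st}(x))$ over the near vertices $x$ equal or adjacent to $y$. This is a finite connected graph containing $y$. It contains two non-homotopic paths from $y$ to $f(y)$, and hence an essential simple closed curve $\gamma_y$.

Select $cn$ of these vertices at mutual distance at least $5$ in $Z$. By (Z1), the corresponding sets $U_y$ are disjoint, and each meets at most $C$ edges of $Z$. It remains to show that at most $C$ of the curves $\gamma_y$ are isotopic to each other.

Suppose that $j\ge3$ of them are isotopic. Two of these bound an open annulus containing the other $j-2$, and hence the corresponding vertices $y$. Let $u\ge j-2$ be the number of vertices of $Z$ in this annulus. At most $C$ edges meet its boundary. By (Z2), each component of the subgraph lying in the annulus has rank at most $1$, so this subgraph has at most $u$ edges. Counting degrees gives $12u\le2u+2C$. So $j$ is bounded, and we get a system of type $a$ with $cn$ curves.

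In all cases the system has weight at most $C_Lg$. This proves Lemma 3.1.

\bigskip
Proof of (iv). Put $\tau=\log L$. Let $\lambda=\lambda(\varphi)\le L$, and let $\Gamma$ be a realization of the random map of a surface $X$ on the axis. By Proposition 2.1 it suffices to show that there are at most $C_L^{\,g}g^{C\tau g}$ possibilities for $\Gamma$. We group its vertices into $C\tau g$ clusters, using the mapping torus $M$ of $\varphi$.

Give $M$ the metric $h_{s(\log\lambda)/\tau}+ds^2$, where $s$ has period $\tau$, and identify $X$ with the fibre $s=0$. The volume of $M$ is $4\pi(g-1)\tau$. Balls of any fixed radius in its universal cover are uniformly bi-Lipschitz to subsets of ${\bf H}^2\times{\bf R}$. Let $\xi:\pi_1M\to{\bf Z}$ be the homomorphism with kernel $\pi_1X$.

{\it The thin part of $M$.} We use the generalized Margulis lemma \cite[Corollary 11.17]{BGT}. Suppose that every ball of radius $4$ in a metric space is covered by $K$ unit balls. Then there is $\rho=\rho(K)>0$ such that, in any discrete group of isometries, the elements moving a given point by less than $\rho$ generate a virtually nilpotent group. Here $K$ is absolute, and we may assume $\rho<\varepsilon/2$.

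Let $M_{\rm thin}$ be the set of points lying on an essential loop of length less than $\rho$, and let $M_{\rm thick}$ be its complement. By Thurston's hyperbolization theorem \cite{O}, $\pi_1M$ is torsion-free and hyperbolic. So the short loops at a point of $M_{\rm thin}$ lie in a unique maximal cyclic subgroup. This subgroup is locally constant and equals its own normalizer. It therefore contains the image of the fundamental group of the component.

Call a component of $M_{\rm thin}$ {\em vertical\/} if $\xi$ is non-zero on this cyclic group. A loop of $X$ lying in a vertical component is null-homotopic. A vertical component contains no point of $X$ with $\inj<\rho/2$. A non-vertical component meets $X$ only where $\inj<\rho$.

Call a vertex $x$ of $\Gamma$ {\em hidden\/} if its ball of radius $R$ in $X$ lies in $M_{\rm thin}$. Since $\inj(x)>\rho$, this ball lies in a vertical component, and so contains no point with $\inj<\rho/2$. If $R$ is a large enough absolute constant, Lemma 2.4(i) then shows that the ball contains all faces at $x$.

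Delete the hidden vertices and their edges. No complementary region of the remaining graph contains an essential loop. Hence one of its components, $Y$, is a map of genus $g$. By Lemma 2.1(i), $Y$ determines $\Gamma$ up to $C^g$ choices.

{\it Clusters.} Take a maximal $1$-separated subset of $M_{\rm thick}$. By volume it has at most $C\tau g$ points. Assign each vertex of $Y$ to one of these points at distance at most $R+1$. This divides the vertices into at most $C\tau g$ clusters. A ball of radius $R+1$ in the universal cover meets at most $C/\tau$ lifts of $X$, so each cluster has at most $C/\tau$ vertices.

We claim that at most $C\tau g$ pairs of clusters are joined by an edge of $Y$. For edges of bounded length this follows from the separation of the chosen points. The other edges cross geodesics of length less than $\varepsilon$, which we call {\em deep}.

Put $J=\lfloor1/(5\tau)\rfloor$. If $\gamma$ is deep, the curves $\varphi^j(\gamma)$ with $|j|\le J$ are distinct and shorter than $2\varepsilon$. Choose a maximal family of deep curves for which these sets of curves are disjoint. It has at most $3g/(2J+1)\le C\tau g$ members. Every deep curve is $\varphi^j(\gamma)$ for some member $\gamma$ and some $|j|\le2J$.

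For such $j$, the $j$-th power of the monodromy is $4$-bi-Lipschitz on $X$ and moves points by less than $1$ in $M$. So the ends of the edge crossing $\varphi^j(\gamma)$ lie at bounded distance in $M$ from the two boundary circles of the thin annulus of $\gamma$. Each member of the family thus accounts for at most $C$ pairs of clusters. This proves the claim.

To describe $Y$, first choose the graph of joined pairs of clusters, in at most $C^gg^{C\tau g}$ ways. Then choose the sizes of the clusters and the degrees of the vertices, in at most $C^g$ ways, and number the half-edges at each vertex in cyclic order. A half-edge in a cluster joined to $d$ clusters has at most $Cd/\tau$ possible partners. As $\sum d\le C\tau g$, the number of pairings of half-edges is at most
$$(C/\tau)^{Cg}\exp\Big(\frac C\tau\sum d\Big)\le C_L^{\,g}.$$
This proves (iv).

\bigskip
Proof of (v). By \cite{A} there is a closed orientable hyperbolic $3$-manifold $M_0$ with a fibred class $\xi_0:\pi_1M_0\to{\bf Z}$ and a surjection $\pi$ from $\pi_1M_0$ onto the free group on $a,b$. Since $\ker\xi_0$ is finitely generated, $\xi_0$ does not factor through $\pi$. So $\xi_0(\ker\pi)=j{\bf Z}$ for some $j\ge1$.

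Let $\eta$ be the exponent sum of $a$, composed with $\pi$. For multiples $k$ of $j$ put $\xi_k=k\xi_0+\eta$. Fibred classes form open cones, on which $\log\lambda$ extends to a continuous function homogeneous of degree $-1$ \cite{F}. So we can choose $k\le C/\log L$ such that $\xi_k$ is fibred with stretch factor at most $L$. Its fibre has Euler characteristic at least $-Ck$.

Let $b$ act on $\{1,\dots,d\}$ as the cycle $(1\,2\dots d)$, and let $a$ act as any permutation fixing $1$. The stabilizers of $1$ give $(d-1)!$ distinct subgroups of index $d$ in $\pi_1M_0$. Each contains $\ker\pi$ and a lift of $a$. On these, $\xi_k$ takes the value $kj$ and a value congruent to $1$ modulo $k$. As $j$ divides $k$, the restriction of $\xi_k$ to the subgroup is onto ${\bf Z}$.

The corresponding covers therefore fibre with connected fibre and stretch factor at most $L$. Their fibres all have the same genus $g$, and $g\le Ckd$.

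Conjugate monodromies give isometric covers, by Mostow rigidity. A given manifold $M$ admits at most $C^d$ homotopy classes of locally isometric coverings $M\to M_0$ of degree $d$. Indeed, such a class is determined by the approximate images of the $Cd$ points of a sufficiently fine net. Hence, for large $d$,
$$N(g,L)\ge\frac{(d-1)!}{d\,C^d}\ge g^{d/2}\ge g^{cg\log L}.$$

The proof of Theorem 1.1 is complete.\qed

{\bf Table.} The lower bounds for $\alpha(\lambda_m)$ given by Theorem 1.1(ii):
$$\begin{array}{rll}
m&\lambda_m&2-4/m\\[2pt]
4&9+4\sqrt5&1\\
6&19+6\sqrt{10}&4/3\\
8&33+8\sqrt{17}&3/2\\
10&51+10\sqrt{26}&8/5\\
20&201+20\sqrt{101}&9/5
\end{array}$$

\end{document}
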